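# Pairwise Markov Properties for Graphs with Four Types of Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauritzen and Sadeghi proved that a pairwise Markov property for maximal chain mixed graphs is equivalent to the global Markov property in every compositional graphoid. We prove such an equivalence for all graphs with lines, arrows, arcs and dotted lines, assuming neither acyclicity nor maximality. Our property may need several statements for one pair of nodes. This cannot be avoided, and the number of statements is the least possible for a class that includes all directed graphs. For a class containing all graphs without dotted lines, all chain graphs and all marginal AMP graphs, we determine exactly when one statement per pair suffices, and we give the statements explicitly. We also answer a question of Lauritzen and Sadeghi on alternative pairwise properties.

## 1. Introduction

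The global Markov property of a graph lists all its separations, and a pairwise Markov property selects some of them from which the others can be derived. Pearl and Paz [11] established the equivalence of the two for undirected graphs and graphoids. With the composition axiom added, such equivalences were obtained for AMP chain graphs [1], marginal AMP graphs [12] and maximal ribbonless graphs [17].

Lauritzen and Sadeghi [8] gave one separation criterion for graphs with four types of edges. Their main theorem says that, for a maximal chain mixed graph, the statements $\langle i,j\mid \mathrm{ant}(\{i,j\})\rangle$ for non-adjacent $i,j$ imply the global Markov property in every compositional graphoid. This excludes semi-directed cycles. It also excludes dotted lines, which represent the AMP interpretation, and they left a common treatment open.

Several results go beyond that class. Meek and Sadeghi [10] show that a graph without dotted lines whose non-adjacent pairs are all separable is Markov equivalent to an acyclic graph, so the theorem of [8] carries over to it. Sadeghi and Soo [18] allow directed cycles but use $\sigma$-separation, a different criterion. Peña [13] and Forré and Mooij [3] treat, respectively, alternative acyclic directed mixed graphs and cyclic graphs, by properties that range over the augmented graphs of ancestral sets. Discarding redundant ancestral sets goes back to Richardson [15], and Kang and Tian [4] used composition for a similar purpose.

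We define a pairwise Markov property for every graph with four types of edges and prove it equivalent to the global property (Theorem 1). For maximal chain mixed graphs it is the property of [8]. The separators of a pair of nodes fall into classes, and the axioms cannot lead from one class to another. This gives a lower bound on the number of statements. Our property attains it for all graphs with only lines and arrows, whatever their cycles (Theorem 2).

We then ask when one statement per pair is enough. For the graphs that we call tame, this happens exactly when every separable pair has one class of separators, and a single explicit property then works (Theorem 3). It covers the LWF, multivariate regression and AMP interpretations together. Examples show that neither Theorem 2 nor Theorem 3 extends to all graphs.

Section 2 fixes the terminology, and Section 3 describes separation. Section 4 introduces the classes of separators. Sections 5 and 6 treat arbitrary graphs and tame graphs, and Section 7 lists what remains open.

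## 2. Graph terminology

### 2.1. Graphs

A graph $G$ has a finite node set $V$ and no loops. Its edges, which may be multiple, are *lines* $i-j$, *arrows* $i\to j$, *arcs* $i\leftrightarrow j$ and *dotted lines* $i\cdots j$. The word line alone always means the solid kind. We often write unions by juxtaposition and identify a node with the set containing it. The set of nodes with an arrow into $X$ is $\mathrm{pa}(X)$. A set *contains* an edge if it contains both endpoints.

Walks may repeat nodes and edges. Cutting a walk at every edge that is not a line leaves its *sections*, which may be single nodes. The first and last are *endpoint sections*, and the others are *inner*. An inner section is a *collider* if one of the two edges bounding it has an arrowhead there, and the other has an arrowhead there or is dotted. All other sections are *non-colliders*.

A walk is *forward* if each of its arrows points in the direction of travel.

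- $\mathrm{Cl}(X)$ consists of $X$ and the nodes with a forward walk of lines and arrows to $X$. A set $S$ is *closed* if $\mathrm{Cl}(S)=S$.
- $\mathrm{Ant}(X)$ consists of $X$ and the nodes with a forward walk without arcs to $X$.
- We put $\mathrm{cl}(X)=\mathrm{Cl}(X)\setminus X$ and $\mathrm{ant}(X)=\mathrm{Ant}(X)\setminus X$. These agree when there are no dotted lines.

Two nodes are in the same *block* if they have the same closure. The block of $j$ is $\beta_j$. A block is *cyclic* if it contains an arrow, and otherwise it is connected by lines. A block $\tau$ in a closed set $S$ is *terminal* if no arrow goes from $\tau$ to $S\setminus\tau$. Then $S\setminus\tau$ is closed. Every closed set is the closure of the union of its terminal blocks.

Two nodes are in the same *tier* if there is a forward walk, with edges of any type, from each to the other. Forward walks partially order the tiers, and each block lies in one tier. A *dotted component* is a connected component of the subgraph of lines and dotted lines that contains a dotted line.

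### 2.2. Subclasses of graphs

We call $G$ *tame* if the following hold.

- **(T1)** No tier contains both an arrow and a dotted line.
- **(T2)** No dotted component contains an arc.
- **(T3)** No arc has an endpoint in a dotted component that contains a line.

Every graph without dotted lines is tame. This includes the *chain mixed graphs* (CMGs), which have neither dotted lines nor cyclic blocks, and the reciprocal graphs of [5].

The following graphs are also tame and have no cyclic blocks:

- chain graphs in the sense of [8], whose chain components may be of different types;
- marginal AMP graphs (MAMPs), whose definition requires (T2) and excludes lines and arrows within tiers;
- all graphs without arcs and semi-directed cycles.

*Alternative acyclic directed mixed graphs* (AADMGs) [13] have only arrows and dotted lines, and no directed cycles. They need not be tame.

## 3. Graphical independence models

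### 3.1. Independence models and compositional graphoids

An *independence model* $\mathcal J$ is a set of statements $\langle A,B\mid C\rangle$ about disjoint subsets of $V$, including all those with $A$ or $B$ empty. It is a *compositional graphoid* if it is symmetric in $A$ and $B$ and satisfies the following axioms.

- *Decomposition:* $\langle A,BD\mid C\rangle$ implies $\langle A,B\mid C\rangle$.
- *Weak union:* $\langle A,BD\mid C\rangle$ implies $\langle A,B\mid CD\rangle$.
- *Contraction:* $\langle A,B\mid CD\rangle$ and $\langle A,D\mid C\rangle$ imply $\langle A,BD\mid C\rangle$.
- *Intersection:* $\langle A,B\mid CD\rangle$ and $\langle A,D\mid CB\rangle$ imply $\langle A,BD\mid C\rangle$.
- *Composition:* $\langle A,B\mid C\rangle$ and $\langle A,D\mid C\rangle$ imply $\langle A,BD\mid C\rangle$.

Without composition it is a *graphoid*. For disjoint $X,Y\subseteq S$ we write
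$$[X,Y]_S=\langle X,Y\mid S\setminus XY\rangle .$$

**Lemma 1** ([11]; see [6, Theorem 3.7]). *Let $\mathcal J$ be a graphoid and $H$ an undirected graph on $S\subseteq V$. Suppose that $[x,y]_S\in\mathcal J$ for all non-adjacent $x,y$. Then $\langle A,B\mid C\rangle\in\mathcal J$ whenever $C$ separates $A$ from $B$ in $H$.*

In particular, $[X,Y]_S\in\mathcal J$ if and only if $[x,y]_S\in\mathcal J$ for all $x\in X$ and $y\in Y$.

A statement about two single nodes is *elementary*, and we identify it with its symmetric version. The elementary statements of a compositional graphoid are closed under the following rule.

**(R)** One of $\langle a,b\mid C\rangle$, $\langle a,b\mid Cc\rangle$ together with one of $\langle a,c\mid C\rangle$, $\langle a,c\mid Cb\rangle$ implies all four.

The converse is known [2, 9, 14]. We include the short proof.

**Lemma 2.** *A set $\mathcal E$ of elementary statements closed under (R) is the set of elementary statements of a compositional graphoid.*

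*Proof.* Let $\langle A,B\mid C\rangle\in\mathcal J$ mean that $\langle a,b\mid C'\rangle\in\mathcal E$ for all $a\in A$, $b\in B$ and $C\subseteq C'\subseteq ABC\setminus ab$. Symmetry, decomposition and weak union are immediate.

For the other axioms, fix $a\in A$ and a set $C_0$ with $C\subseteq C_0\subseteq AC\setminus a$. We need $\langle a,x\mid C_0E\rangle\in\mathcal E$ for all $x\in BD$ and $E\subseteq BD\setminus x$. The premises of composition give this for $E=\varnothing$, and (R) gives the rest by induction on $|E|$. The premises of intersection give it for $E=BD\setminus x$, and we use downward induction. The premises of contraction give it for $x\in B$ with $E\supseteq D$, and for $x\in D$ with $E=D\setminus x$. In the latter statements (R) lets us add the nodes of $B$ one at a time, which returns us to the case of intersection. ∎

### 3.2. Independence models induced by graphs

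A walk is *connecting* given $C$ if its collider sections all meet $C$ and its non-collider sections all avoid $C$. If no such walk joins $A$ to $B$, we write $A\perp B\mid C$ and call $\langle A,B\mid C\rangle$ a *separation*. The separations form a compositional graphoid $\mathcal J(G)$ [8, Theorem 1]. A model $\mathcal J$ satisfies the *global Markov property* if $\mathcal J(G)\subseteq\mathcal J$.

For a closed set $S$, let $H_S$ be the undirected graph on $S$ in which $x$ and $y$ are adjacent when $[x,y]_S$ is not a separation. We then write $x\sim_S y$. For sets, $X\sim_S Y$ means that some $x\in X$ is adjacent to some $y\in Y$. We call $S$ *separating* for $i,j$ if it is closed, contains both nodes, and $i\not\sim_S j$.

The graph $H_S$ can be read from $G$. A *bridge* over $S$ is a walk of at least two lines or dotted lines whose endpoints lie in $S$ and whose other nodes lie outside $S$. Its first and last edges are dotted, since $S$ is closed. Let $G_S$ be the induced subgraph $G[S]$ with a dotted line added between the endpoints of each bridge. Here we allow dotted loops.

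A *collider walk* is a single edge, or a walk whose two endpoint sections are single nodes and whose inner sections are all colliders. The part of a collider walk up to the first node of an inner section is again a collider walk, and so is the part from the last node of that section.

Lemmas 3 and 6 below extend the moralization and augmentation criteria of [1, 7, 13, 15].

**Lemma 3.** *For distinct nodes $x,y$ of a closed set $S$, we have $x\sim_S y$ if and only if $G_S$ has a collider walk between $x$ and $y$.*

*Proof.* Put $C=S\setminus xy$ and take a connecting walk between $x$ and $y$ given $C$. Each section lies inside or outside $S$, and those outside are non-colliders.

Suppose that the walk has an arrowhead at an outside section. The edge at the other end of that section is then an arrow pointing away from it, and its head is outside $S$ because $S$ is closed. Repeating this, the walk never returns to $S$, which is impossible. An arc or arrow with an endpoint outside $S$ has an arrowhead outside $S$. Hence every excursion from $S$ is a bridge.

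Replacing the bridges gives a walk in $G_S$ whose non-collider sections use only $x$ and $y$. If one of these sections contains both, there is a line $x-y$. Otherwise each is a single node, and the part between two successive non-collider sections with different nodes is a collider walk.

Conversely, take a shortest collider walk between $x$ and $y$. An inner section avoiding $C$ would contain a line $x-y$ or be the single node $x$ or $y$. Either case gives a shorter collider walk. So all inner sections meet $C$, and expanding the bridges gives a connecting walk. ∎

**Lemma 4.** *Let $\tau$ be a terminal block of a closed set $S$, let $Q$ be its tier, and let $\omega$ be a collider walk in $G_S$ from $x$ to a node of $\tau$.*

*(a) All nodes of $\omega$ after the first lie in $Q$. If $x\notin Q$, the first edge is an arrow from $x$.*

*(b) Suppose that $\tau$ is not cyclic and $x\notin\tau$. Then the last edge of $\omega$ is dotted or has an arrowhead at $\tau$. In the second case, $x\sim_S y$ for every $y\notin\tau x$ with $y\sim_S\tau$.*

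*Proof.* An arrow of $\omega$ cannot have its tail at an inner section. So it is either the first edge, pointing away from $x$, or the last edge, pointing away from its endpoint in $\tau$. In the second case its head is also in $\tau$. Edges other than arrows stay within a tier, and (a) follows.

In (b), the last edge is not a line, and no arrow of $G_S$ has its tail in $\tau$. This proves the first claim, which also applies to a collider walk from $y$ to $\tau$. Join the two walks by a walk of lines in $\tau$. If $\omega$ ends with an arrowhead, the new section is a collider, so $x\sim_S y$ by Lemma 3. ∎

The second case of the next lemma is the singleton-transitivity of [16].

**Lemma 5.** *Let $A\perp B\mid C$ and $k\notin ABC$. If $k\in\mathrm{Cl}(ABC)$, or if $A\perp B\mid Ck$, then $A\perp k\mid C$ or $B\perp k\mid C$.*

*Proof.* Otherwise take shortest connecting walks given $C$, say $\omega_1$ from $A$ to $k$ and $\omega_2$ from $k$ to $B$. On $\omega_1\omega_2$ the section at the junction avoids $C$. It must be a collider, since $A\perp B\mid C$. By minimality, $k$ lies in no non-collider section of $\omega_1\omega_2$. This walk is therefore connecting given $Ck$, which excludes the second hypothesis.

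Under the first hypothesis, let $\pi$ be a shortest forward walk of lines and arrows from $k$ to $ABC$, and let $\pi^{-1}$ be its reverse. According as $\pi$ ends in $A$, $B$ or $C$, the walk
$$\pi^{-1}\omega_2,\qquad \omega_1\pi\qquad\text{or}\qquad \omega_1\pi\pi^{-1}\omega_2$$
connects $A$ and $B$ given $C$, a contradiction. ∎

**Lemma 6.** *If $A\perp B\mid C$ and $S=\mathrm{Cl}(ABC)$, then $C$ separates $A$ from $B$ in $H_S$.*

*Proof.* By Lemma 5 and composition, we can add each node of $S\setminus ABC$ in turn to $A$ or to $B$ and keep the separation. This gives $A'\perp B'\mid C$ with $A'B'C=S$. Weak union shows that $A'\not\sim_S B'$. ∎

## 4. Classes of separators

A set $C$ with $i\perp j\mid C$ is a *separator* of $i,j$, and the pair is *separable* if it has one. Two separators of a pair are in the same *class* if they are joined by a chain of separators in which each step adds or removes one node. We use the same word for the corresponding elementary statements.

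A *basis* is a set of elementary separations such that every compositional graphoid containing it satisfies the global Markov property. By Lemma 2 and composition, this means that its closure under (R) contains all elementary separations. A basis is *simple* if it has exactly one statement for each separable pair.

**Lemma 7.** *Every basis contains a statement from each class.*

*Proof.* When (R) is applied to separations, each conclusion is in the same class as one of the premises. So the elementary separations outside a given class are closed under (R). ∎

Let $X,Y$ be disjoint subsets of a closed set $S$. We call the pair $X,Y$ *tight* in $S$ if $X\not\sim_S Y$ and every terminal block of $S$ disjoint from $XY$ is adjacent in $H_S$ to both $X$ and $Y$.

A closed set $U$ containing $i,j$ is *anchored* at $i,j$ if each of its terminal blocks containing neither node is joined to both nodes by collider walks in $G[U]$.

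**Lemma 8.** *Let $C$ be a separator of $i,j$.*

*(a) The set $S=\mathrm{Cl}(ijC)$ is separating, and $S\setminus ij$ is in the class of $C$. This class also contains $S'\setminus ij$ for some closed set $S'$ in which $i,j$ is tight.*

*(b) If $U$ is anchored at $i,j$ and $U\subseteq\mathrm{Cl}(ijC)$, then $U\subseteq\mathrm{Cl}(ijC')$ for every $C'$ in the class of $C$.*

*Proof.* (a) By Lemmas 6 and 1, every set between $C$ and $S\setminus ij$ is a separator. Suppose that a terminal block $\tau$ of $S$ contains neither node and, say, $i\not\sim_S\tau$. Then $i\perp j\tau\mid S\setminus ij\tau$. By weak union and decomposition, we can remove the nodes of $\tau$ without leaving the class. We repeat this until the pair is tight.

(b) It suffices to consider separators $D$ and $Dk$, and to exclude the possibility that $U$ is contained in $S'=\mathrm{Cl}(ijDk)$ but not in $S=\mathrm{Cl}(ijD)$. By Lemma 5 and composition we may assume that $i\perp jk\mid D$. By Lemma 6, $D$ separates $i$ from $k$ in $H_{S'}$.

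Some terminal block $\sigma$ of $U$ lies outside $S$, and $i\sim_{S'}\sigma$ because $U$ is anchored. Every node of $\sigma$ has a forward walk of lines and arrows to $k$, and this walk avoids the closed set $S$. Thus $i$ is joined to $k$ in $H_{S'}$ by a path avoiding $D$, a contradiction. ∎

By (b), distinct anchored separating sets for a pair give distinct classes.

**Example 1.** Consider the directed graph with edges $i\to a_t\rightleftarrows b_t\leftarrow j$ for $t=1,\dots,m$. The union of $\{i,j\}$ with any collection of the blocks $\{a_t,b_t\}$ is separating and anchored. The graph has $2m+2$ nodes, and every basis has at least $2^m$ statements for the pair $i,j$.

**Example 2.** Take a formula in conjunctive normal form with variables $\xi_1,\dots,\xi_m$, and add the clauses $\xi_t\vee\neg\xi_t$. We build an AADMG. Start from $i\to a_t\cdots b_t\leftarrow j$ for all $t$. For each clause add a dotted path from $i$ to $j$ with one new inner node for each literal. Make that node a child of $a_t$ if the literal is $\xi_t$, and of $b_t$ if it is $\neg\xi_t$.

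The only possible collider walks between $i$ and $j$ in $G_S$ are $i\cdots j$ and $i\to a_t\cdots b_t\leftarrow j$. So a closed set containing $i,j$ is separating exactly when it meets the interior of every clause path and contains no pair $a_t,b_t$. Such a set contains exactly one of $a_t,b_t$ for each $t$, and thereby defines a satisfying assignment. Every satisfying assignment arises in this way.

Successive separators in a chain have nested closures, so the assignment is constant on each class. With only the added clauses, we get an AADMG on $4m+2$ nodes with at least $2^m$ classes for one pair. We also see that *deciding whether a pair in an AADMG is separable is NP-hard*. Unless P = NP, no polynomial-time rule can supply a separator for every separable pair of every graph.

## 5. Pairwise Markov properties for arbitrary graphs

### 5.1. A pairwise Markov property

A closed set $S$ is *primary* for $i,j$ if there is a tight pair $X,Y$ in $S$ such that $X$ is either $\{i\}$ or a terminal block containing $i$, and $Y$ is either $\{j\}$ or a terminal block containing $j$. Primary sets are separating, and every separable pair has one by Lemma 8(a).

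A model $\mathcal J$ satisfies the *pairwise Markov property* if
$$\text{(P)}\qquad \langle i,j\mid S\setminus\{i,j\}\rangle\in\mathcal J\quad\text{whenever $S$ is primary for $i,j$.}$$

In a CMG, Lemma 4(b) shows that no other terminal block can be adjacent to both members of a tight pair. The only primary set for a separable pair is therefore $\mathrm{Ant}(ij)$. In a maximal CMG the separable pairs are the non-adjacent ones [8, Corollary 2], so (P) is the pairwise property of [8].

### 5.2. Equivalence of pairwise and global Markov properties

**Theorem 1.** *Let $G$ be any graph with four types of edges. A compositional graphoid over its node set satisfies (P) if and only if it satisfies the global Markov property.*

*Proof.* The statements in (P) are separations, which gives one direction.

Suppose that $\mathcal J$ satisfies (P). We show by induction on the closed set $S$ that $\mathcal J$ contains every separation $\langle A,B\mid C\rangle$ with $ABC\subseteq S$. We may assume that $\mathrm{Cl}(ABC)=S$. By Lemmas 6 and 1, it suffices to show that $[x,y]_S\in\mathcal J$ whenever $x\not\sim_S y$.

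We prove more: $[X,Y]_S\in\mathcal J$ whenever $X$ and $Y$ are disjoint, each is a single node or a terminal block, and $X\not\sim_S Y$. We use a second induction, on how many of $X,Y$ are not terminal blocks.

If the pair is tight, $S$ is primary for all $x\in X$ and $y\in Y$. Then (P) and Lemma 1 give the claim.

Otherwise there is a terminal block $\tau$ disjoint from $XY$ with, say, $X\not\sim_S\tau$. Put $W=S\setminus XY\tau$, so that $X\perp Y\tau\mid W$. The separation $\langle X,Y\mid W\rangle$ lies in the smaller closed set $S\setminus\tau$, so it belongs to $\mathcal J$. There are two cases.

- If $Y$ is a terminal block, the separation $\langle X,\tau\mid W\rangle$ lies in the smaller closed set $S\setminus Y$, so it belongs to $\mathcal J$. We apply composition.
- If $Y$ is not a terminal block, then $\langle X,\tau\mid WY\rangle=[X,\tau]_S$ belongs to $\mathcal J$ by the second induction. We apply contraction.

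In both cases $\langle X,Y\tau\mid W\rangle\in\mathcal J$, and weak union gives $[X,Y]_S\in\mathcal J$. ∎

The theorem applies to the conditional independences of any distribution satisfying intersection and composition, and so to every regular Gaussian distribution.

### 5.3. The number of statements

**Theorem 2.** *Suppose that $G$ has no dotted lines and that no arc has an endpoint in a cyclic block. Then (P) has exactly one statement from each class, and so it is a basis of minimum size. In particular, this holds for every graph with only lines and arrows.*

*Proof.* Let $S$ be primary for $i,j$ through the tight pair $X,Y$. We show that $i,j$ is itself tight in $S$. This is clear if no terminal block is disjoint from $XY$, so let $\tau$ be such a block. By Lemma 4(b), $\tau$ is cyclic, and so it meets no arc.

Consider a collider walk from a node $x\notin\tau$ to $\tau$. Its last edge is an arrow. Either this arrow is the whole walk, or it points back into an inner section contained in $\tau$. That section is entered by an arrow, which must be the first edge. In both cases $x\in\mathrm{pa}(\tau)$, so $x$ is not in a terminal block. Hence $X=\{i\}$ and $Y=\{j\}$.

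Since $G_S=G[S]$, the set $S$ is anchored. By Lemma 8, each class contains exactly one statement of (P). Theorem 1 and Lemma 7 complete the proof. ∎

One might expect that a suitable choice of one statement from each class is always a basis. This fails by an exponential margin, even without dotted lines. The next example also shows that terminal blocks must be allowed in the definition of primary sets, since by Theorem 1 they account for almost all of (P) there.

**Example 3.** Let $t$ range over the integers modulo 3 and let $n=1,\dots,N$. The graph has $9N+3$ nodes, with edges
$$x_t\to p_{tn}\to q_{tn}\to x_t,\qquad l_{tn}\to l_{t+1,n},\qquad p_{tn}\leftrightarrow q_{t-1,n}\leftrightarrow l_{tn}.$$
Its blocks are $\tau_t=\{x_t,p_{tn},q_{tn}:n\le N\}$ and $L_n=\{l_{1n},l_{2n},l_{3n}\}$. The closed sets are all unions of blocks.

By Lemma 3, two nodes are adjacent in $H_S$ exactly when both lie in $\delta\cup\mathrm{pa}(\delta)$ for a connected component $\delta$ of the arcs of $G[S]$, possibly a single node. This has the following consequences.

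- A node with index $n$ is adjacent to no $L_{n'}$ with $n'\ne n$.
- The node $x_t$ is never adjacent to $\tau_{t+1}$.
- If $\tau_{t-1}\subseteq S$, then $x_t$ is adjacent to $\tau_{t-1}$ and to every $L_n\subseteq S$. Otherwise it is adjacent to no $L_n$.

So a pair that includes a node with an index $n$ is tight in at most 16 sets, and $x_t,x_{t+1}$ is tight only in $\tau_t\tau_{t+1}$. By Lemma 8(a) there are $O(N^2)$ classes. We show that every basis has at least $2^N$ statements.

Let $A$ be any of the $2^N$ closed sets containing $\tau_1\tau_2\tau_3$. Form $H^+$ by adding the triangle $x_1x_2x_3$ to $H_A$. Let $M_A$ consist of the separations $\langle a,b\mid C\rangle$ with $\mathrm{Cl}(abC)=A$ for which $C$ does not separate $a$ from $b$ in $H^+$. These sets of statements are disjoint, and $[x_1,x_2]_A\in M_A$. It suffices to show that the elementary separations outside $M_A$ are closed under (R).

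Let $a\perp bc\mid C$, and suppose that one of the four statements in (R) is in $M_A$. We must show that both statements about $a,b$, or both about $a,c$, are in $M_A$.

Put $S=\mathrm{Cl}(abcC)\supseteq A$, and let $Z$ be the component of $a$ in $H_S$ with $C$ deleted. By Lemma 6, $b,c\notin Z$. Some path in $H^+$ leads from $a$ to $\{b,c\}$ and avoids $C$. Since $H_A\subseteq H_S$, it leaves $Z$ by an added edge, so $Z$ contains some $x_t$. A block that contains $b$ or $c$ and avoids $aC$ is disjoint from $Z$ and not adjacent to $x_t$. Hence *any such block equals $\tau_{t+1}$*. In particular $S=A$.

We may assume that the path reaches $b$ before $c$, so $\langle a,b\mid Cc\rangle\in M_A$. If also $\langle a,b\mid C\rangle\in M_A$, we are done. Otherwise the block of $c$ avoids $abC$, so it is $\tau_{t+1}$. A path through $Z$, the edge $x_tx_{t+1}$ and $\tau_{t+1}$ then joins $a$ to $c$ and avoids $Cb$. Also $\mathrm{Cl}(acC)=A$, since otherwise the block of $b$ would be $\tau_{t+1}$ too. So both statements about $a,c$ are in $M_A$.

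## 6. Pairwise Markov properties for tame graphs

### 6.1. One statement for each pair

Let $G$ be tame. We call a pair of nodes *exceptional* for a dotted component $T$ if it can be labeled $i,j$ so that
$$j\in T\quad\text{and}\quad i\in T\cup\mathrm{pa}(\beta_j).$$
A pair that is exceptional for no dotted component is *ordinary*. In an AMP chain graph or a MAMP, a non-adjacent pair is exceptional just when its nodes are in the same dotted component.

The following property has one statement for each separable pair $i,j$:
$$\text{(Q)}\qquad \begin{cases}\langle i,j\mid \mathrm{cl}(ij)\rangle\in\mathcal J&\text{if the pair is ordinary,}\\ \langle i,j\mid \mathrm{ant}(ij)\rangle\in\mathcal J&\text{if the pair is exceptional.}\end{cases}$$

The only obstruction to it turns out to be a failure of the following condition.

**(K)** For every closed set $S$ and every cyclic terminal block $\tau$ of $S$, the nodes outside $\tau$ that are adjacent to $\tau$ in $H_S$ are pairwise adjacent in $H_S$.

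For a directed graph, (K) says that any two outside parents of a cyclic block $\tau$ are adjacent in the moral graph of $\mathrm{Cl}(\tau)$.

### 6.2. Equivalence of pairwise and global Markov properties

**Lemma 9.** *If a tame graph violates (K), then some pair has at least two classes of separators.*

*Proof.* Choose a closed set $S$, a cyclic terminal block $\tau$, distinct nodes $i,j\notin\tau$ with $i\not\sim_S j$, and collider walks $\omega_i,\omega_j$ from these nodes to $\tau$. Among all such choices, take one with the least total length of the two walks.

By (T1), the tier $Q$ of $\tau$ has no dotted lines. By Lemma 4(a), both walks therefore lie in $G[S]$. Let $U\subseteq S$ be the closure of the set of their nodes. We claim that $U$ is anchored at $i,j$.

The walks join $\tau$ to both nodes. Any other terminal block $\sigma$ of $U$ containing neither node contains an inner section of one of the walks, say of $\omega_i$. Then $\sigma\subseteq Q$, and an initial part of $\omega_i$ joins $i$ to $\sigma$. The part of $\omega_i$ from the last node $s$ of that section is a shorter collider walk to $\tau$. Since $\tau$ is terminal in $U$, minimality gives $s\sim_U j$. A collider walk from $j$ to $s$ in $G_U$ has no dotted edge, again by Lemma 4(a). This proves the claim.

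No bridge over $S\setminus\tau$ passes through $\tau$, so $G_{S\setminus\tau}$ is a subgraph of $G_S$. Thus $S\setminus\tau$ is also separating for $i,j$. It does not contain $U$, whereas $S$ does. By Lemma 8(b), these two sets give different classes. ∎

**Lemma 10.** *Let $G$ be tame and satisfy (K), and let $S$ be primary for $i,j$. If $S\neq\mathrm{Cl}(ij)$, then the pair is exceptional and $S\subseteq\mathrm{Ant}(ij)$.*

*Proof.* Let $X,Y$ be the tight pair, with $i\in X$ and $j\in Y$. Let $\mathcal T$ be the set of terminal blocks containing neither $i$ nor $j$. It is non-empty, and each of its members is adjacent to both $X$ and $Y$.

By (K), no member of $\mathcal T$ is cyclic. By Lemma 4(b),

$(*)$ every collider walk from $XY$ to a member of $\mathcal T$ ends with a dotted edge.

By Lemma 4(a), the tiers of $i$ and $j$ precede or equal the tier of each member of $\mathcal T$.

Choose $\tau\in\mathcal T$ whose tier $Q$ is maximal, and let $T$ be the dotted component containing $\tau$. No node of $S$ is in a later tier than $Q$, since it would be in the closure of a member of $\mathcal T$ in a later tier. By (T1), $Q$ contains no arrow. So every block in $S\cap Q$ is terminal.

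Take a collider walk from some $x\in X$ to $\tau$. Its last edge is dotted and comes from a node $a\in T$. If this is its only edge, then $x\in T$, and hence $i\in T$.

Otherwise $a$ lies in an inner section, which the walk enters with an arrowhead. By $(*)$, $\beta_a\notin\mathcal T$, so $\beta_a$ contains $i$ or $j$. There are two cases.

- Suppose that $T$ contains no line. Then $\beta_a=\{a\}$ and $x\sim_S a$ unless $x=a$. Since $x\not\sim_S j$, we get $a=i$, so $i\in T$.
- Suppose that $T$ contains a line. By (T3), the arrowhead belongs to an arrow, which is the first edge of the walk. So $x\in\mathrm{pa}(\beta_a)$ and $x\notin Q$. Then $x$ is not in a terminal block, so $x=i$ and $\beta_a=\beta_j$.

Thus either $i\in T$, or $j\in T$ and $i\in\mathrm{pa}(\beta_j)$. The same holds with $i$ and $j$ interchanged, so the pair is exceptional for $T$.

In particular, $Q$ contains $i$ or $j$. By maximality, $Q$ is then the tier of every member of $\mathcal T$, and the argument applies to each of them. Each therefore lies in a dotted component containing $i$ or $j$. Hence $S\subseteq\mathrm{Ant}(ij)$. ∎

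**Lemma 11.** *Let $T$ be a dotted component of a tame graph. Put $A=\mathrm{Ant}(T)$ and $P=A\setminus T$, and let $j\in T$.*

*(a) If $i\in T\setminus j$ is not adjacent to $j$ in $G$, then $i\not\sim_A j$.*

*(b) If $i\in P\setminus\mathrm{pa}(\beta_j)$, then the pair is ordinary and $\mathrm{Cl}(ij)$ is separating for it.*

*(c) If $i\in\mathrm{pa}(\beta_j)$ and $S\subseteq A$ is separating for $i,j$, then $S$ contains all nodes of $T$ adjacent to $j$ in $G$, and $i\not\sim_A j$.*

*Proof.* By (T1), the tier of $T$ meets $A$ only in $T$, and no arrow goes from $T$ to $A$. So, for a closed set $S\subseteq A$, all blocks in $S\cap T$ are terminal.

By Lemma 4(a) and (T2), a collider walk in $G_S$ that ends at $j$ can have an arrowhead only on its first edge, and that edge is then an arrow from $P$. The walk is therefore a single edge or has the form
$$p\to\rho\cdots j,$$
where $p\in P$ and $\rho$ is a section in $T$. There are no bridges over $A$, and (a) follows.

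In (b), the pair is ordinary because $j$ has no child in $A$. Also $\mathrm{Cl}(ij)\cap T=\beta_j$, so a collider walk from $i$ to $j$ would start with an arrow into $\beta_j$.

In (c), the nodes joined to $j$ by lines are in $S$ because $S$ is closed. Suppose that $j\cdots d$ with $d\notin S$. The bridge $j\cdots d\cdots j$ gives a loop at $j$. This loop completes a collider walk $i\to\rho\cdots j$, with $\rho$ running in $\beta_j$ from a child of $i$ to $j$. That is a contradiction.

Finally, in a walk $i\to\rho\cdots j$ in $G[A]$, the section $\rho$ contains a node adjacent to $j$ and so lies in $S$. Hence $i\sim_A j$ would imply $i\sim_S j$. ∎

**Theorem 3.** *For a tame graph $G$, the following are equivalent.*

1. *$G$ has a simple basis.*
2. *Every separable pair has exactly one class of separators.*
3. *$G$ satisfies (K).*
4. *A compositional graphoid satisfies (Q) if and only if it satisfies the global Markov property.*

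*Proof.* Clearly 4 implies 1. Lemma 7 shows that 1 implies 2, and Lemma 9 shows that 2 implies 3.

Assume (K). Every separable pair has a primary set. By Lemma 10, this set is $\mathrm{Cl}(ij)$ for an ordinary pair, and it lies in $\mathrm{Ant}(ij)$ for an exceptional pair. Together with Lemma 11(a) and (c), this shows that all statements in (Q) are separations.

Now let a compositional graphoid $\mathcal J$ satisfy (Q). By Theorem 1 it suffices to prove (P). For ordinary pairs, (P) and (Q) agree. So let $i,j$ be exceptional for $T$, labeled as in the definition, and let $S$ be primary for them. Put
$$A=\mathrm{Ant}(T)=\mathrm{Ant}(ij),\qquad P=A\setminus T,\qquad R=S\cap T,\qquad P_1=S\cap P.$$
By Lemma 10, $S=RP_1$.

*Step 1: $\langle R,P\setminus P_1\mid P_1\rangle\in\mathcal J$.* Fix a block $\beta\subseteq R$ and put $P_0=\mathrm{cl}(\beta)\subseteq P_1$. We show that $\langle\beta,\gamma\mid P_0\rangle\in\mathcal J$ for every block $\gamma\subseteq P\setminus P_0$, by induction on $|\mathrm{Cl}(\gamma)|$.

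Let $\Gamma=\mathrm{cl}(\gamma)\setminus P_0$. The induction hypothesis and composition give $\langle\beta,\Gamma\mid P_0\rangle$. For $t\in\beta$ and $p\in\gamma$ we have $\mathrm{Cl}(tp)=\beta\gamma\Gamma P_0$. By Lemma 11(b), (Q) and Lemma 1, we get $\langle\beta,\gamma\mid\Gamma P_0\rangle$. Contraction and decomposition finish the induction.

Composition now gives $\langle\beta,P\setminus P_0\mid P_0\rangle$, and weak union gives $\langle\beta,P\setminus P_1\mid P_1\rangle$. Composition over the blocks of $R$ completes the step.

*Step 2: $\langle i,j\mid PR\setminus ij\rangle\in\mathcal J$.* Let $F$ be the undirected graph on $A$ whose missing edges are the separable pairs that are exceptional for $T$. By (Q), Lemma 1 applies to $F$. By Lemma 11(a), $F$ and $G$ have the same adjacencies within $T$. It remains to check that $PR\setminus ij$ separates $i$ from $j$ in $F$.

If $i\in T$, a path avoiding this set would be an edge of $G$ or a bridge over $S$, contrary to $i\not\sim_S j$. If $i\in\mathrm{pa}(\beta_j)$, then $i$ and $j$ are not adjacent in $F$, and all neighbors of $j$ lie in $PR$ by Lemma 11(c).

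*Step 3.* Step 1 and weak union give $\langle j,P\setminus P_1\mid S\setminus j\rangle$. Intersection with Step 2 gives $\langle j,\,i\cup(P\setminus P_1)\mid S\setminus ij\rangle$. Decomposition gives $[i,j]_S\in\mathcal J$. ∎

**Corollary 1.** *For compositional graphoids, (Q) is equivalent to the global Markov property of any tame graph without cyclic blocks. This includes all CMGs, all chain graphs, all MAMPs, and all graphs without arcs and semi-directed cycles.*

*Proof.* Condition (K) holds vacuously. ∎

### 6.3. Alternative pairwise Markov properties

Theorem 3 shows that, for tame graphs, no other choice of separators can succeed where (Q) fails. We now consider what happens without tameness.

**Example 4.** None of (T1)–(T3) can be dropped from Corollary 1. Each graph below has no cyclic block and violates just one of the conditions. Each has a pair with at least two classes, and hence has no simple basis.

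For (T1), use Example 2.

For (T2), take $i\cdots a\cdots b\cdots j$ with the additional arc $a\leftrightarrow b$. The separators of $i,j$ are $\{a\}$ and $\{b\}$.

For (T3), take $c\cdots i-a\leftrightarrow b-j\cdots d$ with the additional arc $c\leftrightarrow d$. By Lemma 3, the separating sets for $i,j$ are obtained by adding exactly one of $c,d$ to $\{i,a,b,j\}$. These two sets are not nested, so they give different classes.

Conditions 1 and 2 of Theorem 3 make sense for any graph, and it is natural to conjecture that they are always equivalent. They are not.

**Example 5.** We give a graph with one class for each separable pair and no simple basis. Start with a dotted cycle through the thirteen nodes
$$i,\ u_1,\ w_1,\ u_2,\ w_2,\ u_3,\ j,\ k,\ v_3,\ z_2,\ v_2,\ z_1,\ v_1$$
in this order. Call the following seventeen sets *facets*:
$$\begin{array}{ll}
\{i,j,k,u_r,v_c\} & r,c\in\{1,2,3\},\\
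\{i,j,w_1,u_r,v_1\},\ \{i,k,z_1,v_r,u_1\} & r\in\{1,2\},\\
\{i,j,w_2,u_r,v_3\},\ \{i,k,z_2,v_r,u_3\} & r\in\{2,3\}.
\end{array}$$
Join two nodes by an arc when no facet contains both. The facets are then the maximal sets containing no arc. All sets are closed. The graph is symmetric under the exchange of $j,u_r,w_g$ with $k,v_r,z_g$.

Let $B(S)$ be the set of nodes of $S$ that meet no arc of $G[S]$. At any other node $e$ of $S$, a walk can make a detour $e\leftrightarrow s\leftrightarrow e$ within $S$. Lemma 3 therefore gives:

$(\dagger)$ If $S$ is separating for $x,y$, then $B(S)$ has a node on each of the two sides of the cycle between $x$ and $y$. The converse holds if $S$ contains no arc.

*Each separable pair has one class.* Let $S$ be separating for $x,y$. By the detour and Lemma 4(b), a node of $S\setminus xy$ outside $B(S)$ is not adjacent in $H_S$ to both $x$ and $y$. As in Lemma 8(a), it can be removed without leaving the class. So every class is represented by a facet in whose cyclic order $x$ and $y$ are not consecutive. Two such facets represent the same class if they share a node on each side. Up to symmetry, the cases are as follows.

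- A pair consisting of $i$ or $j$ and one of the nodes $u_r,w_g$ has at most one such facet.
- For $k,u_r$ and for $w_g,v_c$, all such facets share $i$ and $j$.
- For $u_r,v_c$, each such facet shares $i,j$ or $i,k$ with $\{i,j,k,u_r,v_c\}$.
- For $i,j$, the facets in the first line with the same $r$ share $u_r,k$. Each facet containing $w_g$ shares some $u_r,v_c$ with a facet in the first line. The two facets containing $w_g$ share $w_g$ and some $v_c$. These links connect all facets containing $i,j$.

*There is no simple basis.* A *crossing* is an instance of (R) with $(a,b,c)=(i,j,k)$ whose statements are separations. If its conditioning set is $C$, then $(\dagger)$ shows that $B(ijkC)$ contains exactly one $u_r$ and exactly one $v_c$. We say that it lies in row $r$ and column $c$. Crossings exist at all nine positions.

Consider a chain of separating sets for $i,j$. If $S\subset S'$, no arc joins $B(S)$ to $B(S')$. We combine this with $(\dagger)$.

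- While $k$ is present, each $B(S)$ contains exactly one $u_r$, and $r$ stays constant.
- While $k$ is absent, each $B(S)$ contains exactly one $v_c$, and $c$ stays constant. The nodes of $B(S)$ on the other side move along the path $u_1,w_1,u_2,w_2,u_3$. They can pass $w_1$ only if $c=1$, and $w_2$ only if $c=3$.

Now start from one statement for each separable pair, and apply instances of (R) one at a time, each at most once, for as long as possible. If we started from a basis, every crossing is eventually applied.

At each stage, the separators obtained for $i,j$ are linked by steps belonging to instances already applied. A step that adds or removes $k$ belongs to a crossing, since $j$ and $k$ are inseparable. So, once crossings in both rows 1 and 3 have been applied, crossings have been applied at all of
$$(1,1),\quad(2,1),\quad(2,3),\quad(3,3).$$
Any three of these positions include both columns 1 and 3. Thus columns 1 and 3 are both reached strictly before rows 1 and 3 are both reached. By symmetry the reverse also holds, a contradiction.

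Finally, Lauritzen and Sadeghi [8, Section 5.3] ask whether an arbitrary choice of one separator for each missing edge of an undirected graph implies the global property in every *probabilistic* compositional graphoid. The answer is no, even for Gaussian distributions.

**Example 6.** Let $G$ consist of a triangle of lines on $2,3,4$ and the isolated node $1$. For independent standard normal variables $\varepsilon_1,\dots,\varepsilon_4$, put
$$X_1=\varepsilon_1+\varepsilon_3,\quad X_2=\varepsilon_2,\quad X_3=2\varepsilon_2+\varepsilon_3,\quad X_4=\varepsilon_2+\varepsilon_3+\varepsilon_4 .$$
This Gaussian distribution is regular. The residual of $X_3$ given $X_4$ is $\varepsilon_2-\varepsilon_4$, and the residual of $X_4$ given $X_2,X_3$ is $\varepsilon_4$. Both are uncorrelated with $X_1$, and so is $X_2$. Hence
$$\langle1,2\mid\varnothing\rangle,\qquad\langle1,3\mid4\rangle,\qquad\langle1,4\mid\{2,3\}\rangle$$
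all hold, one separation for each missing edge. But $\operatorname{Cov}(X_1,X_3)=1$, so the global property fails.

For a connected example, add a node adjacent to all others, give it an independent normal variable, and put it in each separator. Gaussian independence structures on four variables were classified in [9], so the novelty here lies only in the application to this question.

## 7. Summary and conclusion

Every graph with four types of edges has a pairwise Markov property equivalent to its global property for compositional graphoids. Among tame graphs, one statement per pair suffices exactly when (K) holds. This covers chain mixed graphs, chain graphs and marginal AMP graphs by the single property (Q). For AADMGs and for cyclic directed graphs, exponentially many statements can be necessary.

Two problems remain open. We have not characterized the graphs outside the tame class that have a simple basis, and Example 5 shows that counting classes is not enough. Nor have we determined the minimum size of a basis for every graph, and Example 3 shows that it can be far larger than the number of classes.

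Our lower bounds concern derivations by the compositional graphoid axioms. A particular family of distributions may obey further rules and need fewer statements.
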